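\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Positive definite tails imply free infinite divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a P\'olya-type criterion for free infinite divisibility in terms of the classical characteristic function. It produces a large family of laws which are infinitely divisible in both the classical and the free sense, and which is closed under classical convolution. We also solve a problem of Bo\.zejko and Hasebe by showing that the law with density proportional to $(\cosh\pi x)^{-r}$ is freely infinitely divisible exactly when $r\ge r_*$, for a constant $\frac13<r_*<\frac12$. Finally, we show that a Meixner process is freely infinitely divisible at all times if and only if it is symmetric.
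\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BBLS}, Belinschi, Bo\.zejko, Lehner and Speicher discovered that the normal distribution is infinitely divisible for free additive convolution. This was a surprise. Classical infinite divisibility is a property of the characteristic function, while free infinite divisibility is a property of the inverse of the Cauchy transform \cite{BV}, and there was no reason to expect the two to interact.

Other laws in the intersection have since been found one family at a time. Hasebe \cite{H14} treated many gamma, beta prime and Student distributions, using differential equations for their Cauchy transforms. In \cite{H16} he treated powers of such variables, using analytic continuations of their densities. Bo\.zejko and Hasebe \cite{BH} studied the probability measures
\[
\nu_r(dx)\propto(\cosh\pi x)^{-r}dx,\qquad
\mu_{t,\beta}(dx)\propto e^{\beta x}|\Gamma(t+ix)|^2dx,
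\]
where $r,t>0$ and $|\beta|<\pi$. The second family consists of the \emph{Meixner distributions}. They proved that $\nu_1$, $\nu_2$ and $\mu_{t,0}$ $(t\le\frac12)$ are freely infinitely divisible, and left the other members of these families as open problems \cite[Open problems (a), (b)]{BH}. They also asked whether there is any general theory of the intersection.

In this article, we give a criterion which needs no formula for the density or the Cauchy transform. Let $\varphi$ be a characteristic function which is strictly positive on $\R$ and differentiable on $(0,\infty)$. For $s>0$, its \emph{tail at $s$} is the function
\begin{equation}\label{tail}
\varphi_s(y):=\frac{\varphi(s+|y|)}{\varphi(s)}\exp\Big(-\frac{\varphi'(s)}{\varphi(s)}|y|\Big)\qquad(y\in\R).
\end{equation}
The exponential factor removes the corner at $y=0$.

\begin{alphatheorem}\label{A}
If every tail of $\varphi$ is positive definite, then the law with characteristic function $\varphi$ is freely infinitely divisible.
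\end{alphatheorem}

A Gaussian function is equal to all of its tails, so the theorem of \cite{BBLS} is the simplest case. As in that paper, the proof shows that a continuation of the Cauchy transform is a proper map without critical points. The differential equation used there is replaced by a Riccati equation in the variable $s$, which is available for every $\varphi$; see Lemma~\ref{curvature}.

The tails of a product are the products of the tails. Thus the hypothesis of Theorem~\ref{A} is preserved by \emph{classical} convolution, and it can be checked on L\'evy measures.

\begin{alphatheorem}\label{B}
Let $\mu$ be a symmetric, classically infinitely divisible law with arbitrary Gaussian part and with L\'evy measure
\[
k(x^2)\,\frac{dx}{x^2},
\]
where $k$ is completely monotone on $(0,\infty)$. Then $\mu$ satisfies the hypothesis of Theorem~\ref{A}. In particular, it is freely infinitely divisible.
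\end{alphatheorem}

For example, any linear combination of independent normal, Cauchy, logistic, hyperbolic secant and Student variables (with at least one degree of freedom) is freely infinitely divisible. Corollary~\ref{examples} has a longer list.

Theorem~\ref{B} applies to $\nu_r$ for $r\ge1$. For smaller $r$ there is a transition, and the next theorem gives the answer to problem (b) of \cite{BH}.

\begin{alphatheorem}\label{C}
There is a constant $r_*$ with $\frac13<r_*<\frac12$ such that $\nu_r$ is freely infinitely divisible if and only if $r\ge r_*$.
\end{alphatheorem}

The constant $r_*$ is the supremum of the exponents for which an explicit inequality holds along a path joining two given sets; see Definition~\ref{leak} and Theorem~\ref{threshold}. We do not have a closed formula for it.

Our last theorem concerns problem (a) of \cite{BH}. For fixed $\beta$, the laws $\mu_{t,\beta}$ $(t>0)$ are the marginals of a L\'evy process, the \emph{Meixner process}.

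\begin{alphatheorem}\label{D}
The laws $\mu_{t,\beta}$ are freely infinitely divisible for all $t>0$ if and only if $\beta=0$. When $\beta\ne0$, free infinite divisibility fails for all sufficiently large $t$.
\end{alphatheorem}

So an arbitrarily small exponential tilt destroys the property, even though $\mu_{t,\beta}$ is asymptotically normal as $t\to\infty$. For fixed $\beta\neq0$, we do not determine exactly which $t$ give freely infinitely divisible laws.

\vspace{2mm}
\noindent\emph{General conventions.}
We abbreviate ``freely infinitely divisible'' to FID. The open right half-plane is denoted $\HH$, so $-\HH$ is the left one. The complex variable $u$ is always written $u=\sigma+i\theta$, and $\N=\{0,1,2,\dots\}$. The letter $C$ denotes a standard Cauchy random variable. We use freely that completely monotone functions are the Laplace transforms of positive measures, and that they are closed under sums, products, pointwise limits and substitution of $x^a$ $(0<a\le1)$ for $x$; see \cite{SSV}.

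\section{Laplace transforms and free infinite divisibility}

In this section, we rewrite some standard facts in coordinates adapted to characteristic functions.

\subsection{The inverse function criterion}
For a probability measure $\mu$ on $\R$, let
\begin{equation}
L(u):=\int_\R\frac{\mu(dx)}{ix-u}\qquad(u\in-\HH).
\end{equation}
This maps $-\HH$ into $\HH$. The reciprocal Cauchy transform of $\mu$ is $F(z)=i/L(iz)$. If $\mu$ is symmetric with characteristic function $\varphi$, then
\begin{equation}\label{laplace}
L(u)=\int_0^\infty e^{us}\varphi(s)\,ds.
\end{equation}
The Cauchy--Schwarz inequality gives $|L(u)|^2\le\Re L(u)/|\sigma|$, that is,
\begin{equation}\label{nev}
\Re\big(u+1/L(u)\big)\ge0\qquad(u\in-\HH).
\end{equation}

Bercovici and Voiculescu \cite{BV} proved that $\mu$ is FID if and only if $F^{-1}(z)-z$, defined initially on a truncated cone, extends holomorphically to the upper half-plane with non-positive imaginary part. Putting $U(w)=iF^{-1}(i/w)$, this reads as follows.

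\begin{theorem}[\cite{BV}]\label{BV}
The law $\mu$ is FID if and only if there is a holomorphic function $U:\HH\to\C$ such that $U(L(u))=u$ for $u\in-\HH$ and $\Re(U(w)+1/w)\ge0$ for $w\in\HH$.
\end{theorem}

We also need that weak limits of FID laws are FID \cite[Th.~5.13]{BT}. The next observation goes back to \cite{BBLS}; see also \cite[Sec.~2.2]{H14}.

\begin{corollary}\label{conformal}
Let $\Omega$ be a Riemann surface with a holomorphic function $u$ which identifies the subset $\{\Re u<0\}$ of $\Omega$ with $-\HH$. If $L$ extends to a biholomorphism $\Omega\to\HH$, then $\mu$ is FID.
\end{corollary}

\begin{proof}
Take $U=u\circ L^{-1}$. The inequality in Theorem~\ref{BV} is trivial where $\Re U(w)\ge0$, and it is \eqref{nev} elsewhere.
\end{proof}

\subsection{Continuation across the imaginary axis}
Suppose that $\mu$ has a real analytic density $p$. On $-\HH$ we have $\Re L(u)=\pi\EE\,p(\theta+\sigma C)$. Hence the real part of $L(u)-\pi p(-iu)$ tends to zero at the imaginary axis. By Schwarz reflection, $L$ continues across the axis, and
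\begin{align}
L(u)&=2\pi p(-iu)-\overline{L(-\bar u)},\label{reflect}\\
\Re L(u)&=2\pi\Re p(-iu)-\pi\EE\,p(\theta+\sigma C)\label{reflectre}
\end{align}
along any path in $\HH$ on which $p(-iu)$ can be continued. The use of this formula to locate curves where $\Re L\le0$ is taken from \cite{H16}.

\section{The tail criterion}\label{criterion}

In this section, we prove Theorem~\ref{A}. Fix $\varphi$ as in its statement.

\subsection{A Riccati equation}
Write $\varphi(s)=e^{-V(s)}$ for $s\ge0$. Each tail is a characteristic function, so $\varphi_s\le1$. This says that $V$ lies above each of its tangent lines to the right of the point of tangency, which implies that $V$ is convex. Since $V\ge0=V(0)$, the derivative $v:=V'$ is non-negative, non-decreasing and continuous on $[0,\infty)$. By L\'evy's continuity theorem, $\varphi_0:=\lim_{s\to0}\varphi_s$ is a characteristic function too.

Multiplying $\varphi$ by $e^{-\varepsilon s^2}$ multiplies every tail by the same Gaussian. As FID laws are closed under weak limits, we may and do assume that $\varphi$ has been multiplied in this way. Then $v$ increases strictly to $\infty$, the function $L$ in \eqref{laplace} is entire, and each $\varphi_s$ $(s\ge0)$ is the characteristic function of a strictly positive density.

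For $u=\sigma+i\theta\in\C$ and $s\ge0$, put
\[
a(s):=v(s)-\sigma,\qquad f(s):=e^{\sigma s}\varphi(s),\qquad
m:=\min\{s\ge0\mid a(s)\ge0\}.
\]
Since $f'=-af$, we have $f'>0$ on $[0,m)$ and $f'\le0$ on $[m,\infty)$. Define
\begin{equation}\label{Rdef}
I(s):=\int_s^\infty e^{uy}\varphi(y)\,dy,\qquad
R(s):=\frac{I(s)}{e^{us}\varphi(s)}=\int_0^\infty e^{(-a(s)+i\theta)y}\varphi_s(y)\,dy.
\end{equation}
These are jointly continuous in $(s,u)$, and $I(0)=R(0)=L(u)$. Differentiating in $s$ gives
\begin{equation}\label{linear}
R'=(a-i\theta)R-1.
\end{equation}
Where $R\ne0$, write $1/R=P-iQ$ with $P,Q$ real. Then $I'/I=-P+iQ$, and \eqref{linear} becomes the Riccati system
\begin{equation}\label{riccati}
P'=P(P-a)+Q(\theta-Q),\qquad Q'=(2P-a)Q-\theta P.
\end{equation}

\begin{lemma}\label{beyond}
For $s\ge m$ we have $\Re R(s)>0$ and $P(s)\ge a(s)$. If moreover $\theta>0$, then $Q(s)\ge\theta/2$.
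\end{lemma}

\begin{proof}
By \eqref{Rdef}, $R(s)$ is the transform \eqref{laplace} of $\varphi_s$ evaluated at $-a(s)+i\theta$. Its real part is $\pi$ times a Poisson integral of a positive density, or $\pi$ times a value of that density when $a(s)=0$. So it is positive, and $P\ge a$ by \eqref{nev}.

The function $y\mapsto f(s+y)/f(s)$ decreases from $1$ to $0$. Integration by parts gives
\[
R(s)=\frac i\theta\Big(1-\int_0^\infty e^{i\theta y}\,\frac{|f'(s+y)|}{f(s)}\,dy\Big).
\]
Hence $|R-i/\theta|\le1/\theta$, which is the inequality $Q\ge\theta/2$.
\end{proof}

\subsection{Properness}
Let
\[
\Omega:=\{u\in\C\mid\Re R(s)>0\text{ for all }s\ge0\}.
\]
By Lemma~\ref{beyond}, the condition only needs checking for $s<m$. So $\Omega$ contains $-\HH$. It is open because $m$ is locally bounded as a function of $u$.

\begin{lemma}\label{proper}
The map $L:\Omega\to\HH$ is proper.
\end{lemma}

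\begin{proof}
The function $x(s):=f(s)\Re R(s)=\int_s^\infty f(y)\cos\theta(y-s)\,dy$ satisfies
\begin{equation}\label{sturm}
x''+\theta^2x=-f'<0\qquad\text{on }[0,m).
\end{equation}
Suppose first that $u\in\partial\Omega$. Then $x\ge0$ everywhere and $x$ has a zero in $[0,m)$. A zero in $(0,m)$ would be a local minimum with $x''<0$. So the zero is at $s=0$, that is, $\Re L(u)=0$.

It remains to consider a sequence in $\Omega$ tending to $\infty$. If $\sigma$ stays bounded above, then $L(u)\to0$ by the Riemann--Lebesgue lemma. Otherwise we pass to a subsequence with $\sigma\to+\infty$, so that $m\to\infty$.

We claim that $|\theta|m\le\pi$ on $\Omega$. If not, multiply \eqref{sturm} by $\sin|\theta|s$ and integrate over $[0,\pi/|\theta|]$. This gives $|\theta|\big(x(0)+x(\pi/|\theta|)\big)<0$, which is absurd. Thus $|\theta|\le1$ eventually. Also $|I(s)|$ is decreasing in $s$, since $P>0$. Therefore
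\[
2|L(u)|\ge|I(0)-I(1)|\ge\cos(1)\int_0^1e^{\sigma y}\varphi(y)\,dy\longrightarrow\infty.
\]
In all cases, $L(u)$ leaves every compact subset of $\HH$.
\end{proof}

\subsection{Absence of critical points}
We have $L'(u)=\int_0^\infty I(s)\,ds$. So $u$ is a critical point exactly when the plane curve with velocity $I(s)$ closes up. The radius of curvature of this curve is $|I|/Q$. The next lemma shows that it is monotone, which prevents the curve from closing, as in the Tait--Kneser theorem on osculating circles.

\begin{lemma}\label{curvature}
Let $u\in\Omega$ with $\theta>0$. Then $Q>0$, and $|I|/Q$ is non-increasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
We have $P>0$ by the definition of $\Omega$. By \eqref{linear}, the function $f\Im R$ has derivative $-\theta f\Re R<0$. It tends to $0$ at infinity, so it is positive. Hence $Q>0$. By \eqref{riccati},
\[
\Big(\log\frac{|I|}{Q}\Big)'=-\frac EQ,\qquad\text{where }E:=PQ+Q'=(3P-a)Q-\theta P.
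\]
We must show that $E\ge0$. For $s\ge m$, Lemma~\ref{beyond} gives $E\ge P(2Q-\theta)\ge0$.

Now assume that $m>0$. Then $a(m)=0$, so $E(m)=P(3Q-\theta)>0$. Suppose that $E$ has a zero in $[0,m)$, and let $s_0$ be the largest one. At $s_0$ we have $P(3Q-\theta)=aQ<0$, so $0<Q<\theta/3$. It follows from \eqref{riccati} that $P'(s_0)>0$. Also $Q'(s_0)=-PQ<0$. The function $\widetilde E:=(3P-a(s_0))Q-\theta P$ vanishes at $s_0$, where its derivative is
\[
(3Q-\theta)P'+(3P-a)Q'<0.
\]
Since $a$ is increasing, $E\le\widetilde E<0$ immediately to the right of $s_0$. This contradicts the positivity of $E$ on $(s_0,m]$.
\end{proof}

\begin{corollary}\label{nocritical}
We have $L'(u)\ne0$ for all $u\in\Omega$.
\end{corollary}

\begin{proof}
This is clear for real $u$. By symmetry, we may assume that $\theta>0$. Lemmas~\ref{beyond} and~\ref{curvature} show that $\tau(s):=\int_0^sQ$ is an increasing bijection of $[0,\infty)$. Changing variables,
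\[
\frac{L'(u)}{L(u)}=\int_0^\infty\frac{|I(s)|}{|I(0)|}e^{i\tau(s)}ds=\int_0^\infty A(\tau)e^{i\tau}d\tau,
\]
where $A(\tau(s))=|I(s)|/(|I(0)|Q(s))$ is positive, continuous, non-increasing and integrable. The imaginary part is
\[
\sum_{n\ge0}\int_0^\pi\big(A(\tau+2n\pi)-A(\tau+2n\pi+\pi)\big)\sin\tau\,d\tau.
\]
Each term is non-negative. They do not all vanish, because $A$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Omega_0$ be the component of $\Omega$ containing $-\HH$. By Lemma~\ref{proper} and Corollary~\ref{nocritical}, $L:\Omega_0\to\HH$ is a covering map. It is a biholomorphism since $\HH$ is simply connected. Now apply Corollary~\ref{conformal}.
\end{proof}

\section{L\'evy processes}

In this section, we translate Theorem~\ref{A} into conditions on the characteristic exponent, prove Theorem~\ref{B}, and give examples.

\subsection{Admissible functions}
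Call a continuous function $h:(0,\infty)\to\R$ \emph{admissible} if it is integrable near $0$ and $y\mapsto h(s+|y|)$ is positive definite for every $s>0$. Admissible functions form a convex cone.

\begin{lemma}\label{admissible}
Suppose that $h\ge0$ is integrable near $0$. If $h$ is convex and non-increasing, or if $h(s)$ is a completely monotone function of $s^2$, then $h$ is admissible.
\end{lemma}

\begin{proof}
The first case is P\'olya's criterion \cite{Po}. In the second case, $h$ is a mixture of the functions $e^{-bs^2}$ $(b\ge0)$. It remains to note that $e^{-b(s+|y|)^2}=e^{-bs^2}e^{-2bs|y|}e^{-by^2}$ is positive definite in $y$.
\end{proof}

\begin{theorem}\label{exponent}
Let $h$ be admissible, let $c\ge0$, and put
\begin{equation}\label{Vh}
V(s):=cs+\int_0^s(s-y)h(y)\,dy\qquad(s\ge0).
\end{equation}
Then $\varphi(s)=e^{-V(|s|)}$ is a characteristic function with positive definite tails. Its law is infinitely divisible both classically and freely.
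\end{theorem}

\begin{proof}
By Bochner's theorem, $h(s+|y|)=\int\cos(xy)\,\eta_s(dx)$ for a finite symmetric measure $\eta_s$. Integrating twice in $y$ gives
\[
-\log\varphi_s(y)=\int_\R\frac{1-\cos xy}{x^2}\,\eta_s(dx).
\]
So $\varphi_s$ is a classically infinitely divisible characteristic function. The same follows for $\varphi(y)=e^{-c|y|}\lim_{s\to0}\varphi_s(y)$, and Theorem~\ref{A} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Write $k(x^2)=\int_{[0,\infty)}e^{-bx^2}\eta(db)$, and let $\gamma$ be the variance of the Gaussian part. For $s\ge0$, put
\[
V_b(s):=\int_\R(1-\cos sx)e^{-bx^2}\frac{dx}{x^2}.
\]
We have $V_0(s)=\pi s$. For $b>0$ we have $V_b(0)=V_b'(0)=0$ and $V_b''(s)=\sqrt{\pi/b}\,e^{-s^2/4b}$. By Tonelli's theorem, the characteristic exponent of $\mu$ has the form \eqref{Vh} with
\[
c=\pi\eta(\{0\}),\qquad h(s)=\gamma+\int_{(0,\infty)}\sqrt{\pi/b}\,e^{-s^2/4b}\,\eta(db).
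\]
The exponent is finite and $h$ is non-increasing, so $h$ is finite on $(0,\infty)$ and integrable near $0$. It is completely monotone in $s^2$. Now use Lemma~\ref{admissible} and Theorem~\ref{exponent}.
\end{proof}

\subsection{Examples}

\begin{corollary}\label{examples}
Each of the following symmetric laws has an exponent of the form \eqref{Vh} with $h$ admissible:
\begin{enumerate}
\item the normal law, and the laws with L\'evy density $|x|^{-1-\alpha}g(|x|^a)$, where $1\le\alpha<2$, $0<a\le2$, and $g$ is bounded and completely monotone;
\item the symmetric normal inverse Gaussian law, with $V(s)=\sqrt{1+s^2}-1$;
\item the Meixner laws $\mu_{t,0}$ for $t>0$;
\item the laws $\nu_r$ for $r\ge1$;
\item the Student laws with density proportional to $(1+x^2)^{-q}$ for $q\ge1$.
\end{enumerate}
Consequently, every law obtained from these by dilations, classical convolutions and classical convolution powers is FID.
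\end{corollary}

The laws in (1) are the symmetric stable and tempered stable laws of index at least one, in the sense of \cite{Ro,Gr}.

\begin{proof}
(1) The proof of Theorem~\ref{B} applies with $k(x)=x^{(1-\alpha)/2}g(x^{a/2})$.

(2) Here $h(s)=(1+s^2)^{-3/2}$.

(3) The characteristic function is $\cosh(s/2)^{-2t}$; see \cite{BH}. Hence
\[
h(s)=\frac{t}{2\cosh^2(s/2)}=\frac t2\prod_{n\ge1}\Big(1+\frac{s^2}{(2n-1)^2\pi^2}\Big)^{-2},
\]
which is completely monotone in $s^2$.

(4) After dilation by $2\pi$, the characteristic function is
\[
\frac{|\Gamma(\frac r2+is)|^2}{\Gamma(\frac r2)^2}=\prod_{n\ge0}\Big(1+\frac{s^2}{(\frac r2+n)^2}\Big)^{-1}.
\]
We use the identity
\begin{equation}\label{frullani}
\log(1+s^2/y^2)=\int_\R(1-\cos sx)e^{-y|x|}\frac{dx}{|x|}.
\end{equation}
It shows that the L\'evy measure is as in Theorem~\ref{B}, with
\[
k(x^2)=\frac{|x|e^{-r|x|/2}}{1-e^{-|x|}}=e^{-(r-1)|x|/2}\prod_{n\ge1}\Big(1+\frac{x^2}{4\pi^2n^2}\Big)^{-1}.
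\]

(5) Put $\lambda=q-\frac12$. The characteristic function is a multiple of $s^\lambda K_\lambda(s)$. Grosswald's formula \cite{Gw} states that
\[
V'(s)=\frac{K_{\lambda-1}(s)}{K_\lambda(s)}=\int_0^\infty\frac{2s\,\tau(y)}{s^2+y^2}\,dy,\qquad
\tau(y):=\frac{2}{\pi^2y\,(J_\lambda(y)^2+Y_\lambda(y)^2)}.
\]
For $\lambda\ge\frac12$, the function $\tau$ is non-decreasing \cite[\S13.74]{Wa}. By \eqref{frullani},
\[
k(x^2)=|x|\int_0^\infty e^{-y|x|}\tau(y)\,dy=\tau(0+)+\int_0^\infty e^{-y|x|}\,d\tau(y),
\]
so $k$ is completely monotone.
\end{proof}

\begin{remark}
In Theorem~\ref{B}, $x^{-2}$ cannot be replaced by $|x|^{-1-\alpha}$ with $0<\alpha<1$. Indeed, suppose that the law with characteristic function $e^{-|s|^\alpha}$ is FID. As $u\uparrow0$, both $L(u)$ and $L'(u)$ have finite positive limits. So the function $U$ of Theorem~\ref{BV} is locally invertible at $L(0)$, and $L$ is analytic at $0$. But its Taylor coefficients $\Gamma(\frac{n+1}\alpha)/(\alpha\,n!)$ give a series with radius of convergence zero.
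\end{remark}

\section{Powers of the hyperbolic secant}

In this section, we prove Theorem~\ref{C}. In view of Corollary~\ref{examples}(4), we assume throughout that $0<r\le1$. Let $L_r$ be the transform of $\nu_r$, and write the density as $N_r(\cosh\pi x)^{-r}$.

\subsection{A Riemann surface}
Let
\[
D^+:=\{\theta>0,\ \sigma<\tfrac32\}\cup\{\tfrac12<\sigma<\tfrac32\}\subset\C.
\]
Let $D$ be the Riemann surface obtained by gluing $D^+$ to a disjoint copy of its complex conjugate along the interval $(-\infty,\frac12)$. It covers $-\HH$ once. Everything below is symmetric under conjugation, so we describe only the half $D^+$.

For $\sigma\ge0$, write $\cos\pi u=\varrho e^{-i\vartheta}$, where $\varrho>0$ and $\vartheta$ is continuous and vanishes on $[0,\frac12)$. From
\[
\cos\pi u=\cos\pi\sigma\cosh\pi\theta-i\sin\pi\sigma\sinh\pi\theta
\]
one reads off the following.
\begin{itemize}
\item We have $|\vartheta|<\frac{3\pi}2$ on $D$.
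\item We have $\vartheta=\pi$ on the interval $(\frac12,\frac32)$ and on the line $\sigma=1$ in $D^+$.
\item The unglued boundary of $D^+$ consists of the points $\frac12,\frac32$ and three half-lines. On $\frac12-i\R_{>0}$ and $\frac32+i\R_{>0}$ we have $\vartheta=\frac{3\pi}2$. On $\Lambda:=\frac32-i\R_{>0}$ we have $\vartheta=\frac\pi2$.
\end{itemize}

By \eqref{reflect}, $L_r$ continues to $D$ and across these half-lines. The characteristic function of $\nu_r$ is integrable, so $L_r$ is bounded on the closed left half-plane and tends to $0$ at infinity there. It follows that $L_r(u)\to0$ as $|u|\to\infty$ in $D$, and that
\begin{equation}\label{ends}
L_r(u)=2\pi N_r\varrho^{-r}e^{ir\vartheta}+O(1)\qquad(\sigma\ge0).
\end{equation}
For $\sigma\ge0$, formula \eqref{reflectre} gives $\Re L_r(u)=\pi N_r\varrho^{-r}\Phi_u(r)$, where
\begin{equation}\label{Phi}
\Phi_u(r):=2\cos r\vartheta-\EE\Big[\Big(\frac{\varrho}{\cosh\pi(\theta+\sigma C)}\Big)^r\Big].
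\end{equation}
Let $\Omega_r$ be the component of $\{\Re L_r>0\}\subset D$ containing $-\HH$. It contains the imaginary axis and the interval $(-\infty,\frac12)$.

\begin{definition}\label{leak}
The exponent $r$ is \emph{leaky} if the closure of $\Omega_r\cap D^+$ contains a point $u\in\Lambda$ with $\Phi_u(r)>0$. Equivalently, the inequality $\Phi_u(r)>0$ holds along some path in $D\cup\Lambda$ with $\sigma\ge0$ that joins the imaginary axis to $\Lambda$.
\end{definition}

\subsection{Leaky exponents}

\begin{lemma}\label{leakybad}
If $r$ is leaky, then $\nu_r$ is not FID.
\end{lemma}

\begin{proof}
At $u=\frac32-i\eta\in\Lambda$, we have
\[
\Phi_u(r)=2\cos\frac{\pi r}2-\EE\Big[\Big(\frac{\sinh\pi\eta}{\cosh\pi(\eta+\frac32C)}\Big)^r\Big].
\]
This is decreasing in $\eta$, since $\coth>1>\tanh$. So $r<1$, and $\Re L_r>0$ on the whole segment of $\Lambda$ between $\frac32$ and the point given by Definition~\ref{leak}.

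Suppose that $\nu_r$ is FID, and take $U$ as in Theorem~\ref{BV}. The identity $U(L_r(u))=u$ persists on $\Omega_r$, hence along this segment. Letting $u\uparrow\frac12$ on the real axis shows that $U(w)\to\frac12$ as $w\to+\infty$. The function $U(w)+1/w$ takes values in a half-plane. So Lindel\"of's theorem gives $U(w)\to\frac12$ as $w\to\infty$ in any sector $|\arg w|\le\frac\pi2-\delta$.

Now let $u\to\frac32$ along $\Lambda$. By \eqref{ends}, $L_r(u)\to\infty$ with argument tending to $\frac{\pi r}2<\frac\pi2$. But $U(L_r(u))=u\to\frac32$, which is a contradiction.
\end{proof}

\begin{lemma}\label{sealed}
If $r\ge\frac13$ and $r$ is not leaky, then $\nu_r$ is FID.
\end{lemma}

\begin{proof}
We first check that $L_r:\Omega_r\to\HH$ is proper. At boundary points of $\Omega_r$ inside $D$, we have $\Re L_r=0$. On the half-lines where $\vartheta=\frac{3\pi}2$, we have $\Re L_r<0$ because $\cos\frac{3\pi r}2\le0$. At limit points on $\Lambda$, we have $\Re L_r\le0$ by assumption. Finally, $L_r\to\infty$ at $\frac12$ and $\frac32$, and $L_r\to0$ at infinity.

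To find the degree, we count the solutions in $D$ of $L_r(u)=w$ for large positive $w$. By \eqref{ends}, they lie near $\frac12$ or $\frac32$. Near $\frac32$, we have $\frac{\pi r}2\le|r\vartheta|\le\frac{3\pi}2$, so there are none. Near $\frac12$, the coordinate $\zeta=-\log(\frac12-u)$ runs over a right half-strip $|\Im\zeta|<\frac{3\pi}2$. A branch of the logarithm satisfies
\[
\log L_r=r\zeta+\log(2\pi^{1-r}N_r)+o(1)\qquad(\Re\zeta\to\infty).
\]
As $\frac{3\pi r}2<2\pi$, the equation $L_r=w$ is equivalent to $\log L_r=\log w$. By Rouch\'e's theorem, this has exactly one solution, counted with multiplicity. So the degree is one, and Corollary~\ref{conformal} applies.
\end{proof}

\subsection{The threshold}
The existence of a single threshold comes from the following concavity argument.

\begin{lemma}\label{monotone}
If $0<r<r'\le1$ and $r'$ is leaky, then $r$ is leaky.
\end{lemma}

\begin{proof}
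It suffices to show that $\Phi_u(r')>0$ implies $\Phi_u(r)>0$. If $\Phi_u(r')>0$, then $\cos r'\vartheta>0$. Since $|r'\vartheta|<\frac{3\pi}2$, this forces $|r'\vartheta|<\frac\pi2$. So the cosine in \eqref{Phi} is concave in the exponent on $[0,r']$, while the expectation is convex. Thus $\Phi_u$ is concave on $[0,r']$. It remains to note that $\Phi_u(0)=1$.
\end{proof}

\begin{theorem}\label{threshold}
Let $r_*$ be the supremum of the leaky exponents. Then $\frac13<r_*<\frac12$. For $0<r\le1$, the law $\nu_r$ is FID if and only if $r\ge r_*$.
\end{theorem}

\begin{proof}
Consider the path which follows the real axis from $0$ towards $\frac32$, passes above $\frac12$ on a small semicircle, and ends with a small quarter circle about $\frac32$ down to $\Lambda$. On it, $\varrho\le1$ and $0\le\vartheta\le\pi$. Hence $\Phi_u(\frac13)>0$ along the path, and $\frac13$ is leaky.

The line $\sigma=1$ separates $\Lambda$ from the imaginary axis. On this line $\varrho=\cosh\pi\theta$. Since $\cosh(x+y)\le e^{|y|}\cosh x$, we have there that
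\[
\Phi_u(r)\le2\cos\pi r-\EE\,e^{-\pi|C|}.
\]
So there is $r_1<\frac12$ such that no $r\in[r_1,1]$ is leaky. Thus $\frac13\le r_*<\frac12$.

By Lemmas~\ref{leakybad}--\ref{monotone}, $\nu_r$ is not FID for $r<r_*$ and is FID for $r_*<r\le1$. It is FID for $r=r_*$ as well, being a weak limit of FID laws. Since $\nu_{1/3}$ is not FID, we have $r_*\ne\frac13$.
\end{proof}

Together with Corollary~\ref{examples}(4), this proves Theorem~\ref{C}.

\section{Asymmetric Meixner distributions}

In this section, we prove Theorem~\ref{D}. The case $\beta=0$ is Corollary~\ref{examples}(3). By reflection, we may fix $0<\beta<\pi$. The plan is to follow the inverse of the transform as far as its row of poles, and then to pass to a periodic limit.

\subsection{A path to the poles}
Let $p_t$ be the density of $\mu_{t,\beta}$, and let $L_t$ be its transform. For a positive constant $N_t$, we have
\[
W_t(u):=2\pi p_t(-iu)=N_te^{-i\beta u}\Gamma(t+u)\Gamma(t-u).
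\]
By the reflection formula for the gamma function, there is a constant $N_t'\neq0$ with
\begin{equation}\label{Wformula}
W_t(u)=N_t'\,\frac{e^{i(\pi-\beta)u}}{1-e^{2\pi i(u-t)}}\cdot\frac{\Gamma(t+u)}{\Gamma(1-t+u)}.
\end{equation}
By \eqref{reflect}, $L_t$ is meromorphic on $\C$ with set of poles $t+\N$, and
\begin{equation}\label{error}
|L_t(u)-W_t(u)|\le1/\sigma\qquad(\sigma>0).
\end{equation}
Let $\Omega_t$ be the component of $\{u\notin t+\N\mid\Re L_t(u)>0\}$ containing $-\HH$.

Let $M_t:=\max p_t$. The laws $\mu_{t,\beta}$ form a convolution semigroup with finite variance, being exponential tilts of the laws $\mu_{t,0}$. So Chebyshev's inequality shows that $\sqrt t\,M_t$ is bounded below by a positive constant.

\begin{lemma}\label{path}
Fix $T>0$. For all large $t$, there is a point $u_t=y_t+iT\in\Omega_t$ such that $W_t(u_t)$ is real, $W_t(u_t)\ge2\pi M_t$, and $y_t/t\to\pi/(\pi-\beta)$ as $t\to\infty$.
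\end{lemma}

\begin{proof}
Let $\ell$ be the branch of $\log W_t$ on the upper half-plane that is real on the imaginary axis. Then $\ell(-\bar u)=\overline{\ell(u)}$, and
\begin{equation}\label{ellprime}
\ell'(u)=-i\beta+\sum_{n\ge0}\Big(\frac1{t+n-u}-\frac1{t+n+u}\Big).
\end{equation}
Likewise, $(\log p_t)'(x)=\beta-\sum_{n\ge0}2x/((t+n)^2+x^2)$. So, for large $t$, the maximum of $p_t$ is attained at some $x_t>T$.

Since $\ell$ is holomorphic and non-constant, there is a path starting at $ix_t$ on which $\ell$ is real and strictly increasing, and which leaves every compact subset of the upper half-plane. It cannot return to the imaginary axis, so by symmetry we may assume that it lies in $\sigma>0$. By \eqref{reflectre}, $\Re L_t\ge2\pi M_t-\pi M_t>0$ on the path. Hence it lies in $\Omega_t$.

For fixed $t$, formula \eqref{Wformula} gives $\ell(u)=i(\pi-\beta)u+O(\log|u|)$ as $u\to\infty$ with $\sigma\ge0$ and $\theta\ge T$. The conditions $\Im\ell=0$ and $\Re\ell\ge\ell(ix_t)$ therefore define a bounded subset of this quadrant. So the path meets the line $\theta=T$ at some point $u_t=y_t+iT$ with $y_t>0$.

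It remains to locate this point. By \eqref{ellprime},
\[
\Im\ell(y+iT)=-\beta y+\sum_{n\ge0}\int_{-y}^y\frac{T\,dx}{(t+n-x)^2+T^2}.
\]
For $0<y\le t/2$ the sum is $O(y/t)$, so $y_t>t/2$ for large $t$. In general, the $n$th term differs from $\pi\mathbf 1_{\{t+n<y\}}$ by $O(1/(1+|t+n-y|))$, and it is $O(y/n^2)$ for $n>2y$. The implied constants depend only on $T$. Therefore
\[
0=\Im\ell(u_t)=-\beta y_t+\pi\max(y_t-t,0)+O(\log(2+y_t)).
\]
Dividing by $y_t$ gives the stated limit.
\end{proof}

\subsection{The periodic limit}
Put
\[
c:=\log\frac{2\pi-\beta}{\beta}+i(\pi-\beta),\qquad g(\xi):=\frac{e^{c\xi}}{1-e^{2\pi i\xi}}.
\]
The asymmetry enters through the strict inequality $\Im c<\pi$. Fix $T>2$ so large that $|g'/g-c|\le|c|/10$ whenever $\Im\xi\ge T-2$. Let $\Sigma$ be the strip $|\Im\zeta|<\frac\pi2$.

\begin{lemma}\label{picard}
Suppose that $\Im\xi_*=T$. There is no holomorphic function $\kappa:\Sigma\to\C$ such that $\kappa(0)=\xi_*$ and $g(\kappa(\zeta))=g(\xi_*)e^\zeta$ near $\zeta=0$.
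\end{lemma}

\begin{proof}
Suppose that $\kappa$ exists. The equation then holds on all of $\Sigma$, so $\kappa$ omits the set $\Z$ of poles of $g$.

On the disc $\Delta=\{|\xi-\xi_*|\le2\}$, let $G(\xi):=\log(g(\xi)/g(\xi_*))$, with $G(\xi_*)=0$. By the choice of $T$, the function $G$ is injective and differs from $c(\xi-\xi_*)$ by at most $|c|/5$. So $G^{-1}$ is defined for $|\zeta|<|c|$, and $|G^{-1}(\zeta)-\xi_*-\zeta/c|\le\frac15$ there. We have $G(\xi+1)=G(\xi)+c$ whenever $\xi,\xi+1\in\Delta$. Hence $G^{-1}(\zeta+c)=G^{-1}(\zeta)+1$ for $\zeta$ near $-c/2$.

The functions $\kappa$ and $G^{-1}$ agree near $0$, hence on the convex set $\Sigma\cap\{|\zeta|<|c|\}$. This set contains $\pm c/2$, because $0<\Im c<\pi$. It follows that $\kappa(\zeta+c)=\kappa(\zeta)+1$ on the non-empty strip $\Sigma\cap(\Sigma-c)$. This relation extends $\kappa$ to a non-constant entire function omitting $\Z$, contrary to Picard's theorem.
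\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Suppose that $\mu_{t,\beta}$ is FID for a sequence of $t$ tending to $\infty$. Let $U_t$ be given by Theorem~\ref{BV}. By analytic continuation, $U_t\circ L_t$ is the identity on $\Omega_t$, and $L_t\circ U_t$ is the identity on $\HH$. In particular, $U_t$ omits $t+\N$.

Take $u_t$ from Lemma~\ref{path}, and write $u_t=b_t+\xi_t$ with $b_t\in t+\N$ and $0\le\Re\xi_t<1$. After passing to a subsequence, $\xi_t\to\xi_*$ with $\Im\xi_*=T$. We have $b_t-t\to\infty$ and
\[
\frac{t+b_t}{1-t+b_t}\longrightarrow\frac{2\pi-\beta}{\beta}.
\]
Also $\Gamma(x+\xi)/\Gamma(x)\sim x^\xi$ as $x\to\infty$, locally uniformly in $\xi$. So \eqref{Wformula} shows that $W_t(b_t+\xi)/W_t(u_t)\to g(\xi)/g(\xi_*)$ locally uniformly on $\C\setminus\Z$. The error in \eqref{error} is $O(1/t)$, whereas $W_t(u_t)$ is at least a constant multiple of $t^{-1/2}$. Hence we also have
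\begin{equation}\label{limit}
L_t(b_t+\xi)/W_t(u_t)\longrightarrow g(\xi)/g(\xi_*)
\end{equation}
locally uniformly on $\C\setminus\Z$.

Define $\kappa_t(\zeta):=U_t(W_t(u_t)e^\zeta)-b_t$ for $\zeta\in\Sigma$. These functions omit $0$ and $1$, so they form a normal family by Montel's theorem. The points $\zeta_t:=\log(L_t(u_t)/W_t(u_t))$ tend to $0$, and $\kappa_t(\zeta_t)=\xi_t$ since $u_t\in\Omega_t$. Thus a subsequence converges to a holomorphic function $\kappa$ on $\Sigma$ with $\kappa(0)=\xi_*$. Finally, $L_t(b_t+\kappa_t(\zeta))/W_t(u_t)=e^\zeta$. So \eqref{limit} gives $g(\kappa(\zeta))=g(\xi_*)e^\zeta$ near $0$, contradicting Lemma~\ref{picard}.
\end{proof}

\end{document}
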